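\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\title{The Maximum Spectral Radius of Connected Graphs with $n$ Vertices and $m$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1986, Brualdi and Solheid asked which connected graphs with $n$ vertices and $m$ edges have the largest spectral radius. We solve this problem for all $n$ and $m$. Every extremal graph has a vertex adjacent to all others, and the remaining $m-n+1$ edges form either a quasi-clique or a star. If $m\geq 2n-2$, the quasi-clique gives the unique extremal graph. This confirms a long-standing conjecture. More generally, we bound the spectral radius of graphs that satisfy the edge count for rigidity in dimension $\delta$, where $\delta=1$ covers all connected graphs. Both results come from an extremal theorem for the generating function of walks.
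\end{abstract}

\textsl{keywords:} spectral radius, connected graph, Brualdi--Solheid problem, threshold graph, walks

\section{History}
All graphs are finite and simple. The \emph{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. We write $\overline G$ for the complement of $G$ and $G\vee H$ for the join of $G$ and $H$. A vertex is \emph{dominating} if it is adjacent to all other vertices. Let $\G(N,e)$ be the set of graphs with $N$ vertices and $e$ edges.

Two members of $\G(N,e)$ are of special interest. Write $e=\binom d2+t$ with integers $0\leq t<d$. The \emph{quasi-clique} $C_{N,e}$ consists of $K_d$, a further vertex joined to $t$ vertices of $K_d$ if $t>0$, and isolated vertices. For $N\geq e+1$, the \emph{star} $S_{N,e}$ consists of $K_{1,e}$ and isolated vertices.

Brualdi and Hoffman \cite{BH} conjectured that the quasi-clique maximizes the spectral radius among graphs with $e$ edges, and they proved this for $t=0$. Stanley \cite{Stanley} showed that $\rho(G)\leq x-1$ whenever $e=\binom x2$ with real $x\geq1$. Rowlinson \cite{Row} proved the conjecture in 1988. Stanley's bound was later extended to uniform hypergraphs by Bai and Lu \cite{BaiLu}, and to the $p$-spectral radius by Lu \cite{Lu}.

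The problem is harder if the graph has to be connected and its order is prescribed. This version was posed by Brualdi and Solheid \cite{BS}. Let $n$ be the order, $m$ the size, and $e=m-n+1$. Brualdi and Solheid showed that an extremal graph is a threshold graph, and they studied the cases $e\leq 6$. Two candidates emerged:
$$D_{n,e}=K_1\vee C_{n-1,e}\qquad\mbox{and}\qquad V_{n,e}=K_1\vee S_{n-1,e}.$$
The second exists only when $n\geq e+2$. Cvetkovi\'c and Rowlinson \cite{CR} proved that $V_{n,e}$ is extremal when $e\geq4$ is fixed and $n$ is large. Bell \cite{Bell} solved the problem when $e$ has the form $\binom d2$, and found that both candidates occur. Olesky, Roy and van den Driessche \cite{ORD} obtained results for $e=\binom d2-1$. This work led to the following conjecture; see \cite{A+}.

\begin{conjecture}\label{c1}
A graph with maximum spectral radius among the connected graphs with $n$ vertices and $n-1+e$ edges is isomorphic to $D_{n,e}$ or to $V_{n,e}$.
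\end{conjecture}

The strongest result known to us is due to Damnjanovi\'c \cite{Dam}, who solved the problem for $e\leq130$ and for $n\geq e+2+13\sqrt e$. For large $n$ this reaches only graphs with fewer than $2n$ edges. We prove the conjecture in full. The proof uses none of the partial results above and needs no computer search.

\begin{theorem}\label{t1}
Let $n\geq2$, and let $G$ have maximum spectral radius among the connected graphs with $n$ vertices and $n-1+e$ edges. If $n\leq e+1$, then $G\cong D_{n,e}$. If $n\geq e+2$, then $G\cong D_{n,e}$ or $G\cong V_{n,e}$.
\end{theorem}

The spectral radii of the two candidates are roots of explicit equations, which are given at the end of the paper.

In a connected graph, every proper subset $U$ of the vertices meets at least $|U|$ edges. More generally, for $1\leq\delta<n$, we say that a graph with $n$ vertices has \emph{property $P_\delta$} if it has at least $\binom\delta2+\delta(n-\delta)$ edges and every set $U$ of at most $n-\delta$ vertices meets at least $\delta|U|$ edges. By Maxwell's count, this holds for all graphs that are generically rigid in $\mathbb R^\delta$. It also holds for graphs with $\delta$ edge-disjoint spanning trees.

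\begin{theorem}\label{t2}
Let $G$ have $n$ vertices, $m=\binom\delta2+\delta(n-\delta)+e$ edges and property $P_\delta$. Write $m=\binom\kappa2+\kappa(n-\kappa)$ with real $\kappa\in[\delta,n-1]$. Then
\begin{equation}\label{eq:main}
\rho(G)\leq\max\left\{\rho(K_\delta\vee C_{n-\delta,e}),\ \frac{\kappa-1+\sqrt{(\kappa-1)^2+4\kappa(n-\kappa)}}2\right\}.
\end{equation}
Equality requires that $G\cong K_\delta\vee C_{n-\delta,e}$, or that $\kappa$ is an integer and $G\cong K_\kappa\vee\overline{K_{n-\kappa}}$.

If $e<n-\delta$, then every graph with maximum spectral radius under these hypotheses is isomorphic to $K_\delta\vee C_{n-\delta,e}$ or to $K_\delta\vee S_{n-\delta,e}$.
\end{theorem}

The bound \eqref{eq:main} is attained whenever $\kappa$ is an integer or the first term is the larger one.

Our proof adapts the method of Lu \cite{Lu}. One moves edges to the vertex of largest weight, removes that vertex by means of the eigen-equation, and applies induction. The induction closes because the binomial coefficients are given a real parameter, so that the final comparison concerns the monotonicity of an explicit function. Here removing the heaviest vertex turns the spectral radius into the generating function of walks, and we run the induction on that function. The connection between joins and walks is classical \cite{CDS}. The induction on an isolated or a dominating vertex follows Ahlswede and Katona \cite{AK}, who maximized the sum of the squared degrees. In Lemma~\ref{move} we compare two graphs through the weight vectors of both, as Rowlinson \cite{Row} did.

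Section 2 contains the estimates for the walk function. Section 3 contains the induction and the proofs of the two theorems.

\section{Lemmas on the walk function}
Fix $\lambda>0$ and put $\mu=\lambda(\lambda+1)$. Let $W_j(G)$ be the number of walks of length $j$ in $G$. For a graph $G$ with $N$ vertices and $\rho(G)<\lambda$, define
$$f(G)=\sum_{j\geq1}\frac{W_j(G)}{\lambda^j},\qquad w(G)=\frac{\mu}{\lambda+N+f(G)}.$$
The \emph{weight vector} of $G$ is $X=\lambda(\lambda I-A(G))^{-1}\one$. Its entries are at least $1$, their sum is $N+f(G)$, and
\begin{equation}\label{eq:eigen}
\lambda X_v=\lambda+\sum_{u\sim v}X_u\quad\mbox{for every vertex }v.
\end{equation}
Since $\lambda I-A(G)$ is positive definite, we have
\begin{equation}\label{eq:var}
\lambda\bigl(N+f(G)\bigr)=\max_{Y\in\mathbb R^N}\bigl(2\lambda\,\one^TY-\lambda Y^TY+Y^TA(G)Y\bigr),
\end{equation}
and $X$ is the only maximizer. Adding an isolated vertex leaves $f$ unchanged, so it replaces $w$ by $\mu w/(\mu+w)$. The first lemma deals with dominating vertices.

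\begin{lemma}\label{join}
Let $\rho(G)<\lambda$. The matrix $B=(\lambda+1)I+A(\overline G)$ is positive definite, and
\begin{equation}\label{eq:compl}
w(G)=(\lambda+1)(1-\one^TB^{-1}\one).
\end{equation}
For $\delta\geq1$, the numbers $w(G)-\delta$ and $\lambda-\rho(K_\delta\vee G)$ have the same sign. If they are positive, then $w(K_\delta\vee G)=w(G)-\delta$.
\end{lemma}
\begin{proof}
We have $B=\lambda I-A(G)+\one\one^T$. Put $F=\one^T(\lambda I-A(G))^{-1}\one$. Then $\one^TB^{-1}\one=F/(1+F)$ and $w(G)=(\lambda+1)/(1+F)$, which gives \eqref{eq:compl}.

The corresponding matrix for $K_\delta\vee G$ is $B'=B\oplus(\lambda+1)I_\delta$. The least eigenvalue of $\lambda I-A(K_\delta\vee G)=B'-\one\one^T$ has the same sign as
$$1-\one^TB'^{-1}\one=\frac{w(G)-\delta}{\lambda+1}.$$
The last assertion follows by applying \eqref{eq:compl} to $K_\delta\vee G$.
\end{proof}

Put $c(e)=f(C_{N,e})$, which does not depend on $N$. Let $e=\binom{d+1}2-i$ with $0\leq i\leq d$. We obtain $C_{d+1,e}$ from $K_i$ by adding one isolated vertex and then $d-i$ dominating vertices. Since $w(K_i)=\lambda+1-i$, this gives
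\begin{equation}\label{eq:wC}
\frac{\mu}{\lambda+d+1+c(e)}=w(C_{d+1,e})=\lambda-d+\frac{i(2\lambda+1-i)}{(\lambda+1)^2-i}.
\end{equation}
For $e\geq1$, the letter $x$ always denotes the real number $x\geq2$ with $\binom x2=e$.

\begin{lemma}\label{stanley}
Let $e=\binom d2+t\geq1$ with $0\leq t<d$, and let $\lambda>d$. Then
$$c(e)\leq\frac{2e}{\lambda+1-x}.$$
\end{lemma}
\begin{proof}
Note that $d\geq2$. Put $i=d-t$, $\eta=d+1-x\in(0,1]$, $p=2d+1-\eta$ and $Z=\lambda+1-x$. Then $2i=\eta p$ and $2e/Z=\mu/Z-\lambda-x$. Hence the assertion says that $w(C_{d+1,e})\geq\mu Z/(\mu+\eta Z)$. Subtract $\lambda-d$ from both sides and use \eqref{eq:wC}. The assertion becomes
$$\frac{2i(\lambda-a)}{\mu+\lambda+1-i}\geq\frac{2i(\lambda-b)}{\mu+\eta Z},\qquad\mbox{where }a=\frac{i-1}2,\quad b=\frac{d(d-\eta)}p.$$
Equivalently,
\begin{equation}\label{eq:ab}
(b-a)(\mu+\eta Z)\geq(\lambda-b)(\lambda+1-i-\eta Z).
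\end{equation}
Direct substitution gives
$$b-a=(1-\eta)\frac{p^2+1+\eta}{4p},\qquad \lambda+1-i-\eta Z=(1-\eta)\Bigl(\lambda+1+\frac\eta2\Bigr).$$
Since $p\geq4$, the left side of \eqref{eq:ab} is at least $(1-\eta)\mu$. Since $b\geq(d-1)/2\geq1/2$, the right side is at most $(1-\eta)(\lambda-\frac12)(\lambda+\frac32)\leq(1-\eta)\mu$.
\end{proof}

Next we interpolate the complete split graphs $K_k\vee\overline{K_s}$. For real $N\geq1$ with $\binom N2\geq e$, define real numbers $s\geq1$ and $k\geq0$ by
$$\binom s2=\binom N2-e,\qquad k=N-s.$$
Thus
\begin{equation}\label{eq:ks}
e=ks+\frac{k(k-1)}2=kN-\frac{k(k+1)}2\geq\frac{k(k+1)}2.
\end{equation}
Define
\begin{equation}\label{eq:wstar}
w_*(N,e)=\frac\mu{\lambda+s}-k=\lambda+1-N+\frac{s(s-1)}{\lambda+s}.
\end{equation}
When $w_*(N,e)>0$, also define
\begin{equation}\label{eq:Psi}
\Psi(N,e)=\frac\mu{w_*(N,e)}-\lambda-N=\frac{2e\lambda+ksN}{\lambda^2-(k-1)\lambda-ks}.
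\end{equation}
The last denominator equals $(\lambda+s)w_*(N,e)$. If $k$ and $s$ are integers and $w_*>0$, then by Lemma~\ref{join} these are the values of $w$ and $f$ on $K_k\vee\overline{K_s}$. In particular, the value of $f$ on a star is
\begin{equation}\label{eq:g}
g(e):=\Psi(e+1,e)=\frac{e(2\lambda+e+1)}{\lambda^2-e}.
\end{equation}
Finally, put
$$\psi(s)=\frac{\mu\, s(s-1)}{(\lambda+s)^2(s-\frac12)}.$$

\begin{lemma}\label{unimodal}
Let $e\geq1$ and $w_*(N_0,e)>0$. Then $w_*(N,e)>0$ for all real $N\geq N_0$. On $[N_0,\infty)$ the function $\Psi(\cdot,e)$ first strictly decreases, possibly on an empty interval, and then strictly increases. It is strictly increasing from any point at which $k\leq\psi(s)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ks}, as $N$ increases, $s$ increases and $k$ decreases. We have
$$(\lambda+s)w_*=\mu-e-k\Bigl(\lambda+\frac12\Bigr)+\frac{k^2}2,$$
which is decreasing in $k$ for $k\leq\lambda$. At $N_0$ we have $k<\mu/(\lambda+s)\leq\lambda$. So $w_*$ stays positive.

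Put $R=\mu/(\lambda+s)$ and $\nu=s-\frac12$. Then $w_*=R-k$ and $ds/dk=-(\nu+k)/k$. Differentiating $\Psi=\mu/w_*-\lambda-s-k$, we obtain
\begin{align*}
w_*^2\,\frac{d\Psi}{dk}&=(R^2-w_*^2)\frac{ds}{dk}+\mu-w_*^2\\
&=-(2R-k)\nu-R^2+\mu\\
&=\nu\bigl(k-\psi(s)\bigr).
\end{align*}
Hence $d\Psi/dN$ has the sign of $\psi(s)-k$. Since $e=k\nu+k^2/2$, this is the sign of $\Phi(s)-e$, where
$$\Phi(s)=\psi(s)\nu+\frac{\psi(s)^2}2.$$

It remains to show that $\Phi$ is strictly increasing. Let $a=\psi(s)\nu=\mu s(s-1)/(\lambda+s)^2$, so that $\Phi=a+a^2/(2\nu^2)$. For $s>1$,
$$\frac{a'}a=\frac1s+\frac1{s-1}-\frac2{\lambda+s}\geq\frac{2\lambda+1}{\nu(\lambda+s)}>\frac\mu{\nu(\lambda+s)^2}\geq\frac a{\nu^3}.$$
Therefore $\Phi'=a'(1+a/\nu^2)-a^2/\nu^3>0$.
\end{proof}

The next lemma says that once $\Psi$ has caught up with the quasi-clique, it is on its increasing branch.

\begin{lemma}\label{branch}
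Let $e=\binom{d+1}2-i$ with $d\geq2$ and $0\leq i\leq d-1$, and let $\lambda>\rho(C_{d+1,e})$. Let $N\geq d+1$ be an integer, with $N\geq d+2$ if $i\leq2$. Then $w_*(N,e)>0$. If $\Psi(N,e)\geq c(e)$, then $\Psi(\cdot,e)$ is strictly increasing on $[N,\infty)$.
\end{lemma}
\begin{proof}
It suffices to find $N_0\leq N$ for which one of the following holds:
\begin{description}
\item[(a)] $w_*(N_0,e)>w(C_{N_0,e})$;
\item[(b)] $w_*(N_0,e)=w(C_{N_0,e})$ and $N_0<N$;
\item[(c)] $k\leq\psi(s)$ at $N_0$.
\end{description}
Indeed, each of these implies $w_*(N_0,e)>0$; for (c), note that $\psi(s)<\mu/(\lambda+s)$. In case (c), Lemma~\ref{unimodal} applies at once. In cases (a) and (b), the inequality $\Psi(N,e)\geq c(e)$ forces $N_0<N$ and $\Psi(N,e)\geq\Psi(N_0,e)$, and Lemma~\ref{unimodal} applies again.

First take $N_0=d+1$, so that $i=\binom s2$. By \eqref{eq:wC} and \eqref{eq:wstar},
$$w_*(d+1,e)-w(C_{d+1,e})=\frac{i(s-2)\bigl(\frac\lambda2(s-3)+i-1\bigr)}{(\lambda+s)\bigl((\lambda+1)^2-i\bigr)}.$$
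This gives (a) for $i\geq3$ and (b) for $i\leq1$. For $i=2$ we have $s=(1+\sqrt{17})/2>5/2$, so it gives (a) when $\lambda\leq4$.

Now let $i=2$ and $\lambda>4$, and take $N_0=d+2$. Here $d\geq3$. Let $H$ be the complement of $C_{d+2,e}$. It consists of a dominating vertex together with a path of length two on three of the other vertices. Its walk numbers $W_j=W_j(H)$ are
$$W_1=2d+6=s(s-1),\qquad W_2=d^2+3d+16,\qquad W_3=2(d^2+6d+17).$$
Let $D$ be the degree vector of $H$ and $B=(\lambda+1)I+A(H)$. Substitute $(\lambda+1)\one=B\one-D$ in \eqref{eq:compl}. Together with \eqref{eq:wstar}, this gives
$$(\lambda+1)\bigl(w_*(d+2,e)-w(C_{d+2,e})\bigr)=D^TB^{-1}D-\frac{W_1(s-1)}{\lambda+s}.$$
By the Cauchy--Schwarz inequality, $D^TB^{-1}D\geq W_2^2/((\lambda+1)W_2+W_3)$. So (a) holds if
\begin{equation}\label{eq:walks}
W_2^2(\lambda+s)>W_1(s-1)\bigl((\lambda+1)W_2+W_3\bigr).
\end{equation}

Suppose that $d\geq6$. The ratio $q=W_2/W_1=\frac d2+\frac8{d+3}$ satisfies
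$$q(q+1)>\frac{d^2}4+\frac d2+\frac{8(d+1)}{d+3}\geq2d+6,$$
so $W_2>W_1(s-1)$. Also $W_2^2-W_1W_3=d^4+2d^3+5d^2-44d+52>0$. These two inequalities imply \eqref{eq:walks}.

Three values of $d$ remain. Inequality \eqref{eq:walks} is linear in $\lambda$, and $\psi(s)$ increases with $\lambda$. So the entries of the following table can be checked at the endpoints.
$$\begin{array}{c|c|c|c|c|c}
d&(W_1,W_2,W_3)&s&k&\mbox{\eqref{eq:walks} holds for}&k\leq\psi(s)\mbox{ for}\\ \hline
3&(12,34,88)&4&1&\mbox{not needed}&\lambda\geq4\\
4&(14,44,114)&\frac{1+\sqrt{57}}2&6-s&\lambda\leq12&\lambda\geq10\\
5&(16,56,144)&\frac{1+\sqrt{65}}2&7-s&\lambda\leq100&\lambda\geq20
\end{array}$$
In each row, (a) or (c) holds for every $\lambda>4$.
\end{proof}

The last two lemmas of this section compare the quasi-clique with $\Psi$, first for large $N$ and then for small $\lambda$.

\begin{lemma}\label{sparse}
Let $e=\binom d2+t\geq1$ with $0\leq t<d$, and let $\lambda>d$. If $N$ is an integer with
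$$N>2d+1+\frac{2e}{\lambda-d},$$
then $w(C_{N,e})>w_*(N,e)$.
\end{lemma}
\begin{proof}
We may assume that $w_*(N,e)>0$. Put
$$V=\frac{2e}{\lambda+1-x},\qquad Y=\frac\lambda{\lambda+1-x}=1+\frac Vx,\qquad\sigma=\frac{ks}e=1-\frac{k(k-1)}{2e}.$$
By Lemma~\ref{stanley}, it suffices to prove $V<\Psi(N,e)$. By \eqref{eq:Psi}, this is equivalent to
\begin{equation}\label{eq:sigma}
\sigma(N+V)+2kY>2x+2V.
\end{equation}
If $k\leq1$, then $\sigma\geq1$. If $k>1$, then \eqref{eq:ks} gives $kN\leq2e$ and $k\leq x-1$, so
$$(1-\sigma)(N+V)\leq(k-1)+(k-1)(Y-1)=(k-1)Y.$$
In both cases the left side of \eqref{eq:sigma} is at least $N+V+2\min\{k,1\}Y$. Thus it is enough to show that
\begin{equation}\label{eq:enough}
N+2\min\{k,1\}Y>2x+V.
\end{equation}
This is clear if $N\geq2x+V$. Otherwise $N<x(1+Y)\leq2xY$, and hence $2kY\geq2eY/N>(x-1)/2$. Since $x<d+1$ and $d\geq2$, we get
$$2\min\{k,1\}Y\geq\min\Bigl\{\frac{x-1}2,\,2\Bigr\}\geq2x-2d-1.$$
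The hypothesis gives $N>2d+1+V$, and \eqref{eq:enough} follows.
\end{proof}

\begin{lemma}\label{small}
Let $e\geq5$. Suppose that $\lambda$ exceeds both $\sqrt e$ and the spectral radius of the quasi-clique with $e$ edges, and that $\lambda\leq x$. Then $c(e)\geq g(e)$.
\end{lemma}
\begin{proof}
Write $e=\binom d2+t$ with $0\leq t<d$, and put $\tau=x-d\in[0,1)$. Then $2t=\tau(2d-1+\tau)$. We first find $b<\lambda$ such that
\begin{equation}\label{eq:b}
c(e)\geq\frac{2e}{\lambda-b}\qquad\mbox{and}\qquad1\leq x-b\leq\frac{2x}{x+2}.
\end{equation}

If $t\geq2$, take $b=2e/(d+1)$, the average degree of $C_{d+1,e}$. The first inequality follows by using a constant vector in \eqref{eq:var}. We have $x-b=x(2-\tau)/(d+1)\geq1$. The upper bound on $x-b$ is equivalent to $\tau d+\tau^2\geq2$, which holds because $\tau d\geq t$.

If $t\leq1$, then $d\geq4$, and we take $b=d-1$. Count the walks inside $K_d$, the walks that start at the extra vertex and then stay in $K_d$, and the reversals of the latter. This gives $W_j\geq2e(d-1)^{j-1}$ for $j\geq1$, and hence the first inequality. Moreover, $x-b=1+\tau\leq9/7<4/3\leq2x/(x+2)$.

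By \eqref{eq:g}, the inequality $2e/(\lambda-b)\geq g(e)$ is equivalent to
\begin{equation}\label{eq:linear}
\lambda(e+1-2b)\leq b(e+1)-2e.
\end{equation}
The coefficient of $\lambda$ is at least $e+3-2x=(x-2)(x-3)/2\geq0$. So it suffices to check \eqref{eq:linear} at $\lambda=x$. There $g(e)=(x-1)(x+2)/2$, and $2e/(x-b)\geq g(e)$ is exactly the last inequality in \eqref{eq:b}.
\end{proof}

\section{Proof of Theorem~\ref{t1} and Theorem~\ref{t2}}
We say that $G\in\G(N,e)$ is \emph{$\lambda$-optimal} if every graph in $\G(N,e)$ has spectral radius less than $\lambda$, and $G$ maximizes $f$ on $\G(N,e)$. The second condition is equivalent to $G$ minimizing $w$.

\begin{lemma}\label{threshold}
A $\lambda$-optimal graph $G$ with at least two vertices has an isolated or a dominating vertex. Deleting any such vertex leaves a $\lambda$-optimal graph. If $G$ or $\overline G$ has at most two edges, then $G$ is a quasi-clique.
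\end{lemma}
\begin{proof}
Let $X$ be the weight vector, and let $v$ be a vertex of largest weight. Suppose that $v$ is not dominating and that no vertex is isolated. Choose a non-neighbor $u\neq v$ of $v$ and an edge $uu'$, and replace $uu'$ by $uv$. This does not decrease $X^TAX$. Moreover, $X$ is not the weight vector of the new graph, since \eqref{eq:eigen} now fails at $v$. By \eqref{eq:var}, the new graph has larger $f$, a contradiction.

Let $v$ be isolated or dominating. Any graph with the same order and size as $G-v$ can be substituted for $G-v$. The result has spectral radius less than $\lambda$, and its value of $w$ is a strictly increasing function of the value of $w$ on the substituted graph. Hence $G-v$ is $\lambda$-optimal.

It follows that $G$ is built by repeatedly adding isolated or dominating vertices. So neither $G$ nor $\overline G$ has two disjoint edges as an induced subgraph. This gives the last assertion.
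\end{proof}

\begin{lemma}\label{move}
Let $e=\binom d2+t\geq1$ with $0\leq t<d$, and let $M\geq d+2$. If $K_1\vee C_{M,e}$ is $\lambda$-optimal, then $\lambda>d$ and
$$M>2d+1+\frac{2e}{\lambda-d}.$$
\end{lemma}
\begin{proof}
The graph $G=K_1\vee C_{M,e}$ contains $K_{d+1}$, so $\lambda>d$. It consists of a dominating vertex $a$, a clique $K_d$, a vertex $v$ adjacent to $a$ and to $t$ vertices of $K_d$, and $u=M-d-1\geq1$ pendant vertices. Put $i=d-t$ and $h=\min\{u,i\}$. Form $G'$ by deleting $h$ pendant edges and joining $v$ to $h$ further vertices of $K_d$. Let $c$ be one of these new neighbors of $v$.

Let $X$ and $X'$ be the weight vectors of $G$ and $G'$. Put $X_p=1+X_a/\lambda$ and $X'_p=1+X'_a/\lambda$. These are the weights of the pendant vertices, if there are any. The $h$ isolated vertices of $G'$ have weight $1$. The resolvent identity gives
$$\lambda\bigl(f(G')-f(G)\bigr)=X'^T\bigl(A(G')-A(G)\bigr)X=h\Gamma,$$
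where
$$\Gamma=X_cX'_v+X'_cX_v-X_a-X'_aX_p.$$
Since $G$ is $\lambda$-optimal, $\Gamma\leq0$.

In $G$, the vertex $c$ has the smallest weight in $K_d$. From \eqref{eq:eigen} we obtain
\begin{align*}
X_a&=X_c+\frac{X_v+uX_p}{\lambda+1},& X'_a&=X'_c+\frac{(u-h)X'_p}{\lambda+1},\\
X_v-X_p&\geq\frac{tX_c}\lambda,& X'_v-1&\geq\frac{(t+h+1)X'_c}\lambda,\\
X_c&\geq\frac{\lambda X_p}{\lambda+1-d}.
\end{align*}
Using these relations and $X'_c\geq1$, we get
\begin{align*}
\Gamma&=X_c(X'_v-1)+(X_v-X_p)\Bigl(X'_c-\frac1{\lambda+1}\Bigr)-\frac{X_p\bigl(u+1+(u-h)X'_p\bigr)}{\lambda+1}\\
&>\frac{(2t+h+1)X_cX'_c-X_p\bigl(u+1+(u-h)X'_p\bigr)}{\lambda+1}.
\end{align*}
If $h=u$, the last expression is nonnegative, contrary to $\Gamma\leq0$.

Hence $h=i<u$. Then $v$ and $K_d$ form a clique of order $d+1$ in $G'$, and \eqref{eq:eigen} gives $X'_c=\lambda X'_p/(\lambda-d)$. Since $X'_p\geq1$ and $\Gamma\leq0$, we obtain
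$$2u+1-i>\frac{(d+t+1)\lambda^2}{(\lambda+1-d)(\lambda-d)}\geq(d+t+1)\Bigl(1+\frac{2d-1}{\lambda-d}\Bigr).$$
Substituting $u=M-d-1$ and $i=d-t$ yields
$$M>2d+1+\frac{(d+t+1)(d-\frac12)}{\lambda-d}.$$
Finally, $(d+t+1)(d-\frac12)-2e=\frac{3d-1}2+t(d-\frac52)\geq0$.
\end{proof}

We can now carry out the induction.

\begin{theorem}\label{t3}
Let $G\in\G(N,e)$ be $\lambda$-optimal and not a quasi-clique. Then $w_*(N,e)>0$ and
\begin{equation}\label{eq:ind}
c(e)\leq f(G)\leq\Psi(N,e).
\end{equation}
The second inequality is an equality only if $k$ is an integer and $G\cong K_k\vee\overline{K_s}$. Moreover, $\Psi(\cdot,e)$ is strictly increasing on $[N,\infty)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{threshold}, both $G$ and $\overline G$ have at least three edges. So Lemma~\ref{branch} applies to $N$ and $e$, and $w_*(N,e)>0$. The first inequality in \eqref{eq:ind} holds by optimality. Once the second is proved, the last assertion follows from Lemma~\ref{branch}.

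The second inequality is equivalent to $w(G)\geq w_*(N,e)$. We prove it, together with the statement on equality, by induction on $N$. There is nothing to prove for $N=1$. By Lemma~\ref{threshold}, there are two cases.

\medskip\noindent{\bf Case 1: $G$ has an isolated vertex $v$.}
The graph $G-v$ is $\lambda$-optimal and is not a quasi-clique. By induction,
$$f(G)=f(G-v)\leq\Psi(N-1,e)<\Psi(N,e).$$

\noindent{\bf Case 2: $G=K_1\vee H$.}
Put $M=N-1$ and $e'=e-M$. Then $H\in\G(M,e')$ is $\lambda$-optimal. The pairs $(N,e)$ and $(M,e')$ have the same value of $s$, so
$$w(G)-w_*(N,e)=w(H)-w_*(M,e').$$
If $H$ is not a quasi-clique, we are done by induction. If $e'=0$, then $G=K_1\vee\overline{K_M}$ and equality holds.

It remains to consider $H=C_{M,e'}$, where $e'=\binom d2+t\geq1$ and $0\leq t<d$. We have $M\geq d+2$, since otherwise $G$ would be a quasi-clique. By Lemma~\ref{move}, the hypotheses of Lemma~\ref{sparse} hold for $M$ and $e'$. Hence $w(H)>w_*(M,e')$.
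\end{proof}

The next lemma reduces the spectral problem to Theorem~\ref{t3}. For connected graphs, the existence of a dominating vertex goes back to \cite{BS}.

\begin{lemma}\label{cone}
Let $G$ have maximum spectral radius $\lambda$ among the graphs with $n$ vertices, $m$ edges and property $P_\delta$. Then $G=K_\delta\vee H$, where $H$ is $\lambda$-optimal and $w(H)=\delta$.
\end{lemma}
\begin{proof}
In $K_\delta\vee\overline{K_{n-\delta}}$, any $j\geq\delta$ vertices span at most $\binom\delta2+\delta(j-\delta)$ edges. Hence every graph with $n$ vertices, of which at least $\delta$ are dominating, has property $P_\delta$.

Let $y$ be a nonnegative unit eigenvector of $G$ for $\lambda$. Number the vertices so that $y_1\geq\dots\geq y_n$, and put $T=\{1,\dots,\delta\}$. Call a pair of vertices \emph{missing} if it meets $T$ and is not an edge. Call an edge \emph{inner} if it avoids $T$. The \emph{rank} of a pair is its larger element.

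For $j\geq\delta$, exactly $\delta(n-j)$ pairs of rank greater than $j$ meet $T$, and by $P_\delta$ at least $\delta(n-j)$ edges have rank greater than $j$. So among the pairs of rank greater than $j$, there are at least as many inner edges as missing pairs. The same holds for $j<\delta$, because $m\geq\binom\delta2+\delta(n-\delta)$. We can therefore assign to each missing pair a distinct inner edge of at least the same rank.

Replace these inner edges by the missing pairs, and call the result $G^*$. No exchange decreases $y^TAy$, and $G^*$ has property $P_\delta$. By maximality, $y$ is an eigenvector of $G^*$ for its spectral radius $\lambda$. Since $G^*$ is connected, $y$ is positive. Comparing the eigen-equations of $G$ and $G^*$ at the vertices of $T$ shows that no pair was missing. Thus $G=K_\delta\vee H$.

If $H'$ has the same order and size as $H$, then $\rho(H')<\rho(K_\delta\vee H')\leq\lambda$. Lemma~\ref{join} now gives $w(H')\geq\delta=w(H)$.
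\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $G$ has maximum spectral radius $\lambda$ under the hypotheses. Write $G=K_\delta\vee H$ as in Lemma~\ref{cone}, so that $H\in\G(N,e)$ with $N=n-\delta$. If $H$ is a quasi-clique, there is nothing to prove.

Otherwise Theorem~\ref{t3} gives $\delta=w(H)\geq w_*(N,e)$. Here $k=\kappa-\delta$ and $s=n-\kappa$, so this inequality reads
$$\lambda^2-(\kappa-1)\lambda-\kappa(n-\kappa)\leq0.$$
Equality holds only if $\kappa$ is an integer and $G\cong K_\kappa\vee\overline{K_{n-\kappa}}$. This proves \eqref{eq:main} and the statement on equality.

Now suppose also that $e<N$. A graph with $e$ edges and more than $e+1$ vertices has no dominating vertex. By Lemma~\ref{threshold}, we can delete isolated vertices from $H$ until we reach a $\lambda$-optimal graph $H_0\in\G(e+1,e)$, which is still not a quasi-clique. By optimality, $f(H_0)\geq f(K_{1,e})=\Psi(e+1,e)$. The equality case of Theorem~\ref{t3} gives $H_0\cong K_{1,e}$. Hence $H\cong S_{N,e}$.
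\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Connected graphs have property $P_1$, and by Lemma~\ref{cone} the extremal graphs with property $P_1$ are connected. So the two classes have the same extremal graphs. For $n\geq e+2$, the assertion is the last part of Theorem~\ref{t2}.

Let $N=n-1\leq e$ and $\lambda=\rho(G)$. By Lemma~\ref{cone}, $G=K_1\vee H$, where $H\in\G(N,e)$ is $\lambda$-optimal and $w(H)=1$. The last equation says that
\begin{equation}\label{eq:cone}
\lambda^2=N+f(H).
\end{equation}
Suppose that $H$ is not a quasi-clique. By Lemma~\ref{threshold}, $\overline H$ has at least three edges, and together with $N\leq e$ this forces $e\geq5$. By Theorem~\ref{t3},
\begin{equation}\label{eq:final}
c(e)\leq f(H)\leq\Psi(N,e)<\Psi(e+1,e)=g(e),
\end{equation}
and $w_*(e+1,e)=(\lambda^2-e)/(\lambda+e)$ is positive. Equation \eqref{eq:cone} now gives $\lambda^2<e+1+g(e)$, which is equivalent to $w_*(e+1,e)<1$. Thus $\lambda^2-\lambda<2e$, that is, $\lambda<x$. But then Lemma~\ref{small} gives $c(e)\geq g(e)$, contradicting \eqref{eq:final}. Hence $G\cong D_{n,e}$.
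\end{proof}

By \eqref{eq:cone}, $\rho(D_{n,e})$ is the largest root of $\lambda^2=n-1+c(e)$, and $\rho(V_{n,e})$ is the largest root of $\lambda^2=n-1+g(e)$. Here $c(e)$ and $g(e)$ are the rational functions of $\lambda$ given by \eqref{eq:wC} and \eqref{eq:g}. This determines the maximum spectral radius of a connected graph for every order and size.

\end{document}
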